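\documentclass[letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\euO}{\mathfrak O}
\newcommand{\euP}{\mathfrak P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Generalized Quaternion Extensions]{Wild ramification in generalized quaternion extensions of dyadic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite extension $K$ of $\bQ_2$ and every generalized quaternion group $G$, we determine exactly which ramification breaks occur in fully ramified $G$-extensions of $K$. Elder and Hooper treated the group of order $8$ over fields containing $\sqrt{-1}$. For order at least $16$ the breaks obey a simple recursion, and every solution occurs unless the residue field is $\bF_2$. In that case the exceptions are given by an explicit parity rule. The same catalog serves for dihedral groups and, up to one entry, for semidihedral groups.
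\end{abstract}

\maketitle

\section{Introduction}
The ramification breaks of cyclic $p$-extensions of a given $p$-adic field are known through the work of Maus and Miki \cite{maus,miki}. For nonabelian groups much less is known. Elder and Hooper \cite{EH} cataloged the breaks for the quaternion group of order $8$ over dyadic fields that contain $\sqrt{-1}$. In characteristic $2$, the breaks in degree $8$ are classified in \cite{elder}, and larger quaternion, dihedral and semidihedral groups are studied in \cite{CGH}. Here we extend the catalog of \cite{EH} to quaternion groups of every order and to every dyadic base field.

\subsection{Notation}
Let $K/\bQ_2$ be finite, with ramification index $e$, residue degree $f$, ring of integers $\euO_K$ and maximal ideal $\euP_K$. We use a single valuation $v$ on $\overline K$, normalized by $v(K^*)=\bZ$. Put
\[B=\{1,3,\dots,2e-1\}\cup\{2e\},\qquad \rho(y)=\min\{2y,y+e\},\]
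and write $\rho^h$ for the $h$th iterate of $\rho$.

Let $V=K^*/K^{*2}$. We often denote a class by a representative. Let $\Delta\in V$ define the unramified quadratic extension. For $c\ne1,\Delta$ let $t(c)\in B$ be the break of $K(\sqrt c)/K$, and set $t(\Delta)=0$, $t(1)=-\infty$. The conditions $t(c)\le s$ and $t(c)<s$ define subgroups $V_{\le s}$ and $V_{<s}$. Write $\chi_c=(c,\cdot)$ for the Hilbert symbol. The following facts are standard \cite[\S63]{omeara}, \cite[XIV, XV]{serre}.
\begin{itemize}
\item[(H1)] For real $s<2e$, the group $V_{\le s}$ is the image of $\{k: v(k-1)\ge 2e-s\}$. The quotient $V_{\le s}/V_{<s}$ has order $2^f$ for odd $s\in B$, and order $2$ for $s=0,2e$.
\item[(H2)] For $c\neq1$, the character $\chi_c$ is trivial on $V_{<2e-t(c)}$ but not on $V_{\le 2e-t(c)}$.
\end{itemize}
Finally let $\tau=t(-1)$. Since $-1=1-2$, we have $\tau\le e$, with equality exactly when $e$ is odd.

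\subsection{On Ramification in Generalized Quaternion Extensions}\label{ss:tuple}
Let $G$ have order $2^{n+1}$, with generators $\sigma$ of order $2^n$ and $\gamma$, subject to
\[
\begin{array}{lll}
\gamma^2=\sigma^{2^{n-1}},&\gamma^{-1}\sigma\gamma=\sigma^{-1}&(\text{quaternion},\ n\ge2),\\
\gamma^2=1,&\gamma^{-1}\sigma\gamma=\sigma^{-1}&(\text{dihedral},\ n\ge3),\\
\gamma^2=1,&\gamma^{-1}\sigma\gamma=\sigma^{2^{n-1}-1}&(\text{semidihedral},\ n\ge3).
\end{array}
\]
Let $N/K$ be a fully ramified $G$-extension and let $L$ be the fixed field of $\sigma$. Let $t$ be the break of $L/K$, and let $w_1<\dots<w_n$ be the upper breaks of the cyclic extension $N/L$. The \emph{tuple} of $N/K$ is
\[(t;y_1,\dots,y_n),\qquad y_j=(w_j+t)/2.\]
By \cite[IV \S3]{serre}, the upper breaks of $N/K$, with multiplicity, are $t$ and the numbers $\min\{w_j,y_j\}$. It will turn out that $y_2>t$, so they are
\[t,\quad \min\{2y_1-t,y_1\},\quad y_2,\ \dots,\ y_n.\]
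The first two are the upper breaks of the biquadratic subfield $M$.

\begin{question}
Given $K$ and $G$, which tuples occur?
\end{question}

\subsection{Catalog of tuples}\label{ss:catalog}
Let $n\ge3$. Call $(t;y_1,\dots,y_n)$ \emph{admissible} if $t\in B$ and the following two conditions hold.
\begin{itemize}
\item[(A1)] Either $y_1=(s+t)/2$ with $s$ odd and $0<s<t$; or $y_1\in B$ and $y_1>t$; or $y_1=t$ with $t$ odd and $f\ge2$.
\item[(A2)] For $j\ge2$, either $y_j=\rho(y_{j-1})$, or $y_j\in B$ and $y_j>\rho(y_{j-1})$.
\end{itemize}
When $f=1$, some admissible tuples have to be removed. For $u\in V$ with $t(u)>0$ and for $h\ge0$, define the \emph{defects}
\[\delta_h(u)=\max\bigl\{v(1+z^{2^{h+1}}): z\in K(\sqrt u)\text{ of norm }1\bigr\}\in[e,\infty].\]
We say that $u$ \emph{blocks} the tuple (at $m$) if there is an $m$ with $1\le m<n$ such that
\begin{equation}\label{block}
\rho^{m-j}(y_j)\le\delta_{m-j}(u)\qquad(1\le j\le m),
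\end{equation}
with equality for an odd number of $j$.

The defects have a closed form. Let $\lambda_h=\xi+\xi^{-1}$, where $\xi$ is a primitive $2^{h+2}$th root of unity, and choose $k_h\in K$ as close as possible to $\lambda_h$. Put $D_h=2^hv(k_h-\lambda_h)$, and let $u_h\in V$ be the class of $k_h^2-4$ (or $1$, if this element vanishes). Proposition \ref{defects} shows that for $u\ne-1$,
\begin{equation}\label{closed}
\delta_h(u)=\max\bigl\{e,\ \min\{D_h,\ 2e-2^h\,t(uu_h)\}\bigr\}.
\end{equation}
For instance, if $K$ contains the $2^n$th roots of unity, then the defects in \eqref{block} are $\delta_h(u)=\max\{e,2e-2^ht(u)\}$.

Only two classes $u$ will need to be examined. For $f=1$ and odd $t\in B$, fix two \emph{test classes} $u,u'$ of break $t$ as follows. If $t=1$, take the only two classes of break $1$. If $t\ge3$, take any two classes of break $t$, both different from $-1$, with $t(uu')=t-2$.

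\subsection{Catalog of triples}\label{ss:triples}
For $n=2$ we use the finer invariants of \cite{EH}. Let $b_3$ be the break of $N/M$. If $M/K$ has two lower breaks $b_1<b_2$, then $N$ has \emph{type $2$} and triple $(b_1,b_2,b_3)$. Suppose that $M/K$ has a single break $b$, necessarily odd. By \cite[\S3]{EH}, over any $K$ we can write $M=K(\sqrt u,\sqrt c)$ with
\begin{equation}\label{normal}
u=1+4\alpha,\qquad c\in(1+4A^2\alpha)\{1,\Delta\},\qquad A=\omega+\mu.
\end{equation}
Here $\alpha,\omega,\mu\in K$, $v(\alpha)=-b$, $\omega\neq1$ is a root of unity of odd order, and either $\mu=0$ or $0<v(\mu)<b/2$. By \cite[Prop.~4.2]{BE} and \cite[\S3.1]{EH}, the second refined break of such a field is
\begin{equation}\label{refined}
r=b+4\min\{v(\mu),m_0\},\qquad m_0=\min\{b/4,\ e-b/2\},
\end{equation}
and the condition $\omega^3=1$ depends only on $M$. The triple of $N$ is then $(b,r,b_3)$. Its \emph{type} is $1^*$ if $\omega^3=1$, and $1$ otherwise.

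The set $\mathcal R_i^e$ of \cite{EH} consists of the following integer triples $(s_1,s_2,s_3)$. The entry $s_1$ is odd, with $0<s_1<2e$. With the notation of the table below, $s_2=S$, or else $s_1<s_2<S$ and $s_2\equiv s_1\bmod4$. If $s^-\ge s^+$, then $s_3=(s^-+s^+)/2$. If $s^-<s^+$, then $s_3=s^\pm$, or else $s^-<s_3<s^+$ and $s_3\equiv s'\bmod 8$.
\[
\begin{array}{c|cccc}
i&S&s^-&s^+&s'\\ \hline
1&\min\{2s_1,4e-s_1\}&5s_1&8e-3s_1&s_1\\
1^*&\min\{2s_1,4e-s_1\}&7s_1-2s_2&8e-3s_1&s_1\\
2&4e-s_1&2s_1+3s_2&8e-2s_1-s_2&s_2
\end{array}
\]

\subsection{Statement of Main Results}
In all of the following, $K$ is an arbitrary finite extension of $\bQ_2$.

\begin{theorem}\label{main}
Let $n\ge3$. The tuple of a fully ramified quaternion extension of $K$ of degree $2^{n+1}$ is admissible. Conversely:
\begin{enumerate}
\item If $f\ge2$ or $t=2e$, every admissible tuple occurs.
\item If $f=1$ and $t$ is odd, an admissible tuple occurs if and only if at least one of the two test classes does not block it.
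\end{enumerate}
\end{theorem}

\begin{corollary}\label{odd}
Let $n\ge3$, $f=1$ and $e$ odd. An admissible tuple fails to occur exactly when $t\ne e$ and $e\in\{y_1,\dots,y_{n-1}\}$.
\end{corollary}

Over $\bQ_2$, for example, there are two tuples for each $n\ge3$, namely $(1;2,3,\dots,n+1)$ and $(2;\frac32,\frac52,\dots,n+\frac12)$. The next theorem covers the remaining $2$-groups of maximal class and order at least $16$.

\begin{theorem}\label{others}
Let $n\ge3$. The dihedral and quaternion groups of order $2^{n+1}$ have the same tuples over $K$. The semidihedral group also has these tuples, with the following exception. Let $\xi$ be a primitive $2^{n-1}$th root of unity and $a=2+\xi+\xi^{-1}$. Suppose that $f=\tau=1$ and $a\in K$. Then $(1;2e,3e,\dots,(n+1)e)$ is semidihedral but not quaternion if $a=\Delta$ in $V$, and it is quaternion but not semidihedral if $-a=\Delta$ in $V$.
\end{theorem}

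Thus $(1;4,6,8)$ is a quaternion tuple over $\bQ_2(\sqrt{-10})$ but not over $\bQ_2(\sqrt{10})$, although these fields have the same $e$, $f$ and $\tau$. In degree $8$ these three invariants suffice, and the same method completes the catalog.

\begin{theorem}\label{eight}
The triple of a fully ramified quaternion extension of $K$ of degree $8$ and type $i$ lies in $\mathcal R_i^e$. A triple in $\mathcal R_i^e$ occurs with type $i$, except precisely when
\begin{enumerate}
\item $i=1$ and $f\le2$; or
\item $i=1^*$ and $f$ is odd; or
\item $i=2$, $f=1$, $s_1\ne\tau$ and $\max\{s_1,\tau\}+(s_1+s_2)/2=2e$.
\end{enumerate}
\end{theorem}

For $\sqrt{-1}\in K$ this is \cite[Thm.~1.1]{EH}, apart from the three provisos on the residue field, which are missing there. For example, $(1,5,13)\in\mathcal R_2^2$ does not occur over $\bQ_2(\sqrt{-1})$.

The proofs in \cite{EH} work with Kummer generators. We work with characters of $L^*/K^*$. The presentation in Lemma \ref{gens} and the parity argument in Lemma \ref{parity} adapt to this group the treatment of $1+\euP_K$ by Miki \cite{miki} and Pagano \cite{pagano}. The additional work lies in controlling the last break and in following the obstruction as $L$ varies.

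\subsection{Hasse-Arf}
Fontaine \cite[\S4]{fontaine} studied when the upper breaks of quaternion extensions are integers. The catalogs show which exceptions exist over a given field. In degree $8$, the exceptional case $b_3=3b$ occurs if and only if $f$ is even, and then for every odd $b<2e$. For $n\ge3$, the upper breaks are integers unless $t=2e$. In that case the last $n-1$ of them are not integers, and every $K$ has exactly $e$ such tuples.

\section{Embeddability and the Norm One Group}
Fix $L=K(\sqrt u)$ with $t=t(u)>0$. Write $\bar\ell$, $\Nm\ell$ and $\Tr\ell$ for the conjugate, norm and trace of $\ell\in L$. Characters are continuous and of finite order.

\subsection{Levels and Generators}
Let $T=L^*/K^*$, and let $\iota\in T$ be the class of $\sqrt u$. The map $\ell\mapsto\bar\ell/\ell$ identifies $T$ with the group of elements of norm $1$, and $\iota$ with $-1$. Define the \emph{level} $\nu(\ell)=v(\bar\ell/\ell-1)$. The conditions $\nu\ge y$ and $\nu>y$ define subgroups $T^y$ and $T^{>y}$, with quotient $\gr^y$.

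A prime element $\Pi$ of $L$ has level $t/2$. Writing $x\in\euP_L$ in the basis $1,\Pi$ gives
\begin{equation}\label{level}
\nu(1+x)\ge v(x)+t/2,\quad\text{with equality if }v(x)\notin\bZ.
\end{equation}
Every class in $T$ contains a prime element or an element $1+k\Pi$ with $k\in\euO_K$. So $\gr^{t/2}$ has order $2$, $\gr^y\cong\bF_{2^f}$ for $y\in(t+1)/2+\bZ_{\ge0}$, and there are no other finite levels. For $y>t/2$, the group
\[U(y)=\{1+x\in L: v(x)\ge y-t/2\}\]
maps onto $T^y$. Since $\nu(\iota)=e$ and $\nu(z^2)=\nu(z)+\nu(\iota z)$, we have
\begin{equation}\label{square}
\nu(z^2)\ge\rho(\nu(z)),\quad\text{with equality unless }\nu(\iota z)>e.
\end{equation}
Hence squaring induces maps $\gr^y\to\gr^{\rho(y)}$, which are injective except for a kernel of order $2$ at $y=e$. Also, every square in $T$ has a square root $z$ with $\nu(z^2)=\rho(\nu(z))$.

For each $y$, choose elements of $T^y$ lifting a basis of the cokernel of $\gr^{\rho^{-1}(y)}\to\gr^y$. Call them the \emph{generators}. There is one, $g_0$, of level $t/2$, and there are $f$ of each level strictly between $t/2$ and $t$. If $t=2e$, there are no others. If $t$ is odd, there are also $f-1$ of level $t$, $f$ of each odd level strictly between $t$ and $2e$, and one of level $2e$. The total is $ef+1$.

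\begin{lemma}\label{gens}
The $\bZ_2$-module $T^y$ is generated by the powers $g^{2^h}$ of generators with $\rho^h(\nu(g))\ge y$. Write $\iota=\prod g^{a_g}$ with $a_g\in\bZ_2$. Then every relation among the generators is a multiple of $\prod g^{2a_g}=1$. The numbers $h_g=\ord_2a_g$ do not depend on the chosen expression for $\iota$, and
\begin{equation}\label{delta}
\min_g\rho^{h_g}(\nu(g))=e,\qquad \delta_h(u)=\min\{\rho^{h_g}(\nu(g)):h_g\le h\},
\end{equation}
where $\min\emptyset=\infty$.
\end{lemma}
\begin{proof}
By induction on the level, $\gr^y$ is spanned by the $g^{2^h}$ with $\rho^h(\nu(g))=y$. The first claim follows by completeness.

The module $T$ has rank $2ef-ef=ef$, so the relations form a free module $\bZ_2R$ of rank one. The vector $2(a_g)$ lies in $\bZ_2R$ and $(a_g)$ does not. Therefore $2(a_g)$ is a unit multiple of $R$, and the vectors representing $\iota$ are the unit multiples of $(a_g)$.

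It follows that $\iota\in T^y$ if and only if $\rho^{h_g}(\nu(g))\ge y$ for all $g$. Likewise, $\iota$ lies in $T^y$ modulo $2^{h+1}$th powers if and only if this inequality holds for all $g$ with $h_g\le h$. This gives \eqref{delta}.
\end{proof}

Call $g$ \emph{leading} if $\rho^{h_g}(\nu(g))=e$. For a character $\theta$ of $L^*$, put $y(\theta)=(w+t)/2$, where $w\ge0$ is the least integer such that $\theta$ is trivial on $1+\euP_L^{w+1}$. For a character $\eta\ne1$ of $T$, this is the largest $y$ with $\eta(T^y)\ne1$. Hence
\begin{equation}\label{cond}
y(\eta)=\max\{\rho^h(\nu(g)):\eta(g^{2^h})\ne1\}.
\end{equation}

\subsection{Embeddability and the Last Break}
Let $N/L$ be the cyclic extension attached by class field theory to a character $\theta$ of order $2^n$. It is fully ramified exactly when $y(\theta^{2^{n-1}})>t/2$, and then $y_j=y(\theta^{2^{n-j}})$ \cite[XV \S2]{serre}. The next lemma is well known.

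\begin{lemma}\label{cft}
The extension $N/K$ is quaternion, dihedral or semidihedral if and only if $\theta|_{K^*}=\chi_c$, where respectively $c=u$, $c=1$, or $\chi_c\circ\Nm=\theta^{2^{n-1}}$.
\end{lemma}
\begin{proof}
If $N/K$ is Galois, the inclusion $K^*\subset L^*$ corresponds to the transfer to $\langle\sigma\rangle$. The transfer sends $s\in\langle\sigma\rangle$ to $s\gamma^{-1}s\gamma$, and any other $s$ to $s^2$. This gives necessity.

Conversely, $\theta|_{K^*}=\chi_c$ gives $\theta(\bar\ell)=\theta(\ell)^{-1}\chi_c(\Nm\ell)$. So in each of the three cases $N/K$ is Galois, with the required action on $\langle\sigma\rangle$. In the first two cases the transfer determines $\gamma^2$. In the third, the action determines the group.
\end{proof}

\begin{proposition}\label{last}
Let $\eta\neq1$ be a character of $T$, let $c\in V$, and put $t'=\max\{t,t(c)\}$. There is a character $\theta$ of $L^*$ with $\theta^2=\eta$ and $\theta|_{K^*}=\chi_c$ if and only if
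\begin{equation}\label{sign}
\eta(\iota)=(u,c).
\end{equation}
Assume this, and let $y_*$ be the least value of $y(\theta)$.
\begin{enumerate}
\item[(a)] If $y_*\ge t$, the values of $y(\theta)$ are $y_*$ and the larger elements of $B$.
\item[(b)] Let $y>t'+t/2$. Represent each $z\in T\setminus\{1\}$ with $\rho(\nu(z))\ge y$ by any $1+x$ with $x\in\euP_L$ and $v(x)\notin\bZ$. Then $y_*<y$ if and only if
\[\eta(1+x)\,\chi_c(1-\Nm x)=1\quad\text{for all these }z.\]
\item[(c)] If $y(\eta)>t'$, then $y_*=\rho(y(\eta))$.
\end{enumerate}
\end{proposition}
\begin{proof}
The characters $\theta$ are the extensions to $L^*$ of the rule $\theta_0(k\ell^2)=\chi_c(k)\eta(\ell)$ on $K^*L^{*2}$. If $k\ell^2=1$, then $\ell\in K^*\cup K^*\sqrt u$. So $\theta_0$ is well defined exactly under \eqref{sign}.

(a) The extensions of $\theta_0$ are obtained from any one of them by multiplying by the characters $\kappa$ of $T$ with $\kappa^2=1$. By Lemma \ref{gens}, $\kappa$ may take arbitrary signs on the generators. By \eqref{cond}, the values of $y(\kappa)$ above $t$ are the elements of $B$ above $t$. Now start from an extension with $y(\theta)=y_*$.

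(b) We have $y_*<y$ if and only if $\theta_0$ is trivial on $U(y)\cap K^*L^{*2}$. By \eqref{square}, this group maps onto $\{z^2:\rho(\nu(z))\ge y\}\subset T$. The kernel $U(y)\cap K^*$ is killed by $\chi_c$, because $y-t/2>t(c)$. Now
\[(1+x)^2=(1-\Nm x)(1+kx),\qquad k=\frac{2+\Tr x}{1-\Nm x}\in\euO_K.\]
So $1+kx$ represents $z^2$, and it lies in $U(y)$ by \eqref{level}. The value of $\theta_0$ on it is the product in the statement.

(c) Apply (b) with $y>\rho(t')\ge t'+t/2$. Then $\nu(z)>t'$ and $v(\Nm x)=2\nu(z)-t>t'$, so the second factor is $1$. For such $y$, therefore, $y_*<y$ if and only if $\rho(y(\eta))<y$. Since $\rho(y(\eta))>\rho(t')$, the claim follows.
\end{proof}

\subsection{The Defects}
\begin{proposition}\label{defects}
Let $e<Y\le3e$. Then $\delta_h(u)\ge Y$ if and only if $D_h\ge Y$ and $t(uu_h)\le(2e-Y)/2^h$. If $u\neq-1$, then \eqref{closed} holds and
\[\delta_h(u)\le\delta_0(u)=\max\{e,2e-t(-u)\}\le2e.\]
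\end{proposition}
\begin{proof}
Let $C$ be the monic polynomial of degree $2^h$ with $C(z+z^{-1})=z^{2^h}+z^{-2^h}$. If $z\in L$ has norm $1$ and trace $k$, then $v(1+z^{2^{h+1}})=v(C(k))$. For $z=\pm1$ this value is $e$. The traces of the other $z$ are exactly the $k\in K\setminus\{\pm2\}$ with $k^2-4=u$ in $V$.

The roots of $C$ are the numbers $\xi+\xi^{-1}$ with $\xi$ of order $2^{h+2}$. Two of them differ by $\xi^{-1}(\xi\xi'-1)(\xi/\xi'-1)$. The orders of $\xi\xi'$ and $\xi/\xi'$ divide $2^{h+1}$, and one of them divides $2^h$. So the difference has valuation at least $3e/2^h$. Consequently
\[v(C(k))\ge Y\iff v(k-\lambda_h)\ge Y/2^h.\]
If $D_h<Y$, there is no such $k\in K$. Otherwise these $k$ form the disc $v(k-k_h)\ge Y/2^h$, on which $v(k\pm2)=v(\lambda_h\pm2)=e/2^h$. The fractional linear map
\[k\longmapsto\frac{k-2}{k+2}\cdot\frac{k_h+2}{k_h-2}=1+\frac{4(k-k_h)}{(k+2)(k_h-2)}\]
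carries this disc onto $\{x\in K:v(x-1)\ge2e-(2e-Y)/2^h\}$. By (H1), the classes of $k^2-4$ fill the coset $u_hV_{\le(2e-Y)/2^h}$. This proves the first claim.

For $h=0$ we have $k_0=0$, $D_0=\infty$ and $u_0=-1$, which gives the value of $\delta_0(u)$. Since $e\le\delta_h(u)\le\delta_0(u)\le2e$, the first claim now gives \eqref{closed}.
\end{proof}

\section{Extensions of Degree at Least $16$}
Throughout this section $n\ge3$. We say that a tuple occurs \emph{with $u$} if it belongs to an extension with $L=K(\sqrt u)$. An index $j$ is \emph{free} if $j=1$ or $y_j>\rho(y_{j-1})$.

\subsection{Reduction to a Linear Congruence}
For a character $\eta$ of $T$ of order $2^{n-1}$, put $\eta_j=\eta^{2^{n-1-j}}$. The \emph{sequence} of $\eta$ is $y(\eta_1),\dots,y(\eta_{n-1})$. By Hilbert's Theorem 90, the norm embeds $T$ modulo squares in $V$. So $\eta_1=\chi_c\circ\Nm$ for some $c\in V$.

Fix a primitive $2^n$th root of unity $\varepsilon\in\mathbb C$ and write $\eta(g)=\varepsilon^{x_g}$ with $x_g\in2\bZ_2$. Then $\eta_j(g^{2^h})\ne1$ if and only if $h+\ord_2x_g\le j$. So \eqref{cond} gives
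\begin{equation}\label{rec}
y(\eta_j)=\max\bigl(\{\rho(y(\eta_{j-1}))\}\cup\{\nu(g):\ord_2x_g=j\}\bigr),
\end{equation}
where the first term is omitted for $j=1$.

\begin{lemma}\label{adm}
For each of the three groups, every tuple that occurs is admissible. An admissible tuple occurs with $u$ if and only if some $\eta$ with sequence $y_1,\dots,y_{n-1}$ satisfies \eqref{sign}, where $c=u$, $c=1$, or $\chi_c\circ\Nm=\eta_1$, according to the group.
\end{lemma}
\begin{proof}
By Lemma \ref{cft}, $\eta=\theta^2$ is a character of $T$. By \eqref{rec}, for $j<n$ we have $y_j\ge\rho(y_{j-1})$, and $y_j$ is the level of a generator when $j$ is free. Moreover $y_1>t/2$, so $\rho(y_1)>t$. The list of generators now gives (A1), and (A2) for $j<n$.

In each case $\sqrt c$ lies in the biquadratic field cut out by $\eta_1$. So by \S\ref{ss:tuple},
\begin{equation}\label{tc}
t(c)\le\max\{t,y_1\}<y_2\le y_{n-1}.
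\end{equation}
Proposition \ref{last} shows that $\theta$ exists exactly under \eqref{sign}, and that $y(\theta)$ then takes precisely the values of $y_n$ allowed by (A2).
\end{proof}

Fix an admissible tuple. For a generator $g$, let $J_g$ be the least $j<n$ with $y_j\ge\nu(g)$, and let $J_g=n$ if there is none. Put
\[m_g=J_g+h_g.\]
Call $g$ \emph{marked} if it is the only generator of its level, and this level is $y_j$ for a free index $j<n$.

\begin{lemma}\label{parity}
Let $m=\min_g m_g$. The tuple fails to occur with $u$ for the dihedral group if and only if $m<n$ and the generators with $m_g=m$ are all marked and are odd in number.
\end{lemma}
\begin{proof}
By \eqref{rec}, $\eta$ has the required sequence exactly when
\begin{itemize}
\item $x_g\in2^{J_g}\bZ_2$ for all $g$, and
\item for each free $j<n$, some $g$ of level $y_j$ has $\ord_2x_g=j$.
\end{itemize}
By Lemma \ref{gens}, a vector $(x_g)$ defines a character of $T$ with $\eta(\iota)=1$ exactly when $\sum a_gx_g\equiv0\bmod2^n$.

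The conditions on different levels are independent, so we find the values of the sum one level at a time. A marked $g$ contributes the set $2^{m_g}+2^{m_g+1}\bZ_2$, read as $\{0\}$ if $a_g=0$. Any other level contributes $2^{m_g}\bZ_2$, where $g$ minimizes $h_g$ at that level. Indeed, if the second condition applies to the level, it can be met by another generator, which leaves $x_g$ arbitrary in $2^{J_g}\bZ_2$.

So the set of values is $2^m\bZ_2$ if an unmarked generator attains $m$. Otherwise it is $2^{m+1}\bZ_2$ or $2^m+2^{m+1}\bZ_2$, according as $m$ is attained an even or an odd number of times. The lemma follows.
\end{proof}

\begin{lemma}\label{three}
An admissible tuple occurs with $u$ for the quaternion group if and only if it does so for the dihedral group. The same holds for the semidihedral group, unless $u=-1$ and $t<e<y_1$.
\end{lemma}
\begin{proof}
We use Lemma \ref{adm}. If $t<e$, then $(u,u)=1$ by (H2). If moreover $y_1\le e$, then $(u,c)=1$ for all three groups, by \eqref{tc}. Two cases remain. In both we show that the sign in \eqref{sign} can be adjusted.

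If $t\ge e$, let $g$ be a leading generator. Then either $h_g=0$, or else $t=e$, $g=g_0$ and $h_g=1$. If $t<e<y_1$ and $u\ne-1$, let $g$ be a generator with $h_g=0$. There is one, since $\delta_0(u)<\infty$.

Let $\kappa$ be a character of $T$ that is trivial on the other generators and sends $g$ to an element of order $2^{h_g+1}$. Then $\kappa(\iota)=-1$. In the first case $y(\kappa)=e\le t<y_2$, and in the second $y(\kappa)\le2e<y_2$. Moreover $\kappa^2=1$, or else $t=e$ and $\kappa^2$ is the unramified character $\chi_\Delta\circ\Nm$. So $\eta\kappa$ has the same sequence as $\eta$ and the opposite value at $\iota$. The symbol $(u,c)$ is unchanged, because $(u,\Delta)=1$ when $t=e$.
\end{proof}

\subsection{Case 1: Assume $f\ge2$ or $t=2e$}
\begin{proposition}\label{big}
In this case every admissible tuple occurs for the dihedral group.
\end{proposition}
\begin{proof}
By Lemma \ref{parity}, it suffices to choose $u$ of break $t$ so that an unmarked generator minimizes $m_g$. If $t=2e$, then $g_0$ is unmarked and $m_{g_0}=1$, so any $u$ will do.

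Let $t$ be odd and $f\ge2$. Only two generators can be marked. One is the generator $g_\infty$ of level $2e$. The other is the generator $g_1$ of level $t$, when $f=2$ and $y_1=t$. Whether they are marked does not depend on $u$, and we may assume that at least one is.

\emph{Suppose that $g_\infty$ is marked}, say $y_j=2e$. Choose $u\ne-1,-\Delta$. Then $\delta_0(u)<2e$, so by \eqref{delta} some $g\ne g_\infty$ has $h_g=0$. It satisfies $m_g\le j\le m_{g_\infty}$. If $g_1$ is also marked, then $j\ge2$, and since $j$ is free,
\[\rho^{j-2}(t)\le y_{j-1}<e\le\rho^{h_{g_1}}(t).\]
Thus $h_{g_1}\ge j-1\ge1$, so $g\ne g_1$ and $m_{g_1}\ge j$. The minimum is therefore attained by an unmarked generator.

\emph{Suppose that only $g_1$ is marked.} We first choose $u$ so that $g_1$ is not leading. This is automatic unless $e=2^it$ for some $i\ge0$. In that case choose $\alpha\in K$ with $v(\alpha^{-2^i}+2)>e$, which is possible because the residue field is perfect. Then $v(\alpha)=-t$. Put $u=1+4\alpha$ and $\zeta=(1-\sqrt u)/2$, so that $\zeta^2=\zeta+\alpha$ and $\nu(\zeta)=t/2$. Up to terms of valuation greater than $t$,
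\[(\bar\zeta/\zeta)^2=(1-\zeta^{-1})^2\equiv1+\alpha^{-1}.\]
Squaring $i$ more times gives $1+\alpha^{-2^i}\equiv-1$, up to terms of valuation greater than $e$. Hence $\iota\in g_0^{2^{i+1}}T^{>e}$, and $g_1$ is not leading by Lemma \ref{gens}.

Now let $g$ be leading and put $d=h_{g_1}-h_g$. We have $2^{h_g}\nu(g)=e<2^{h_{g_1}}t$ and $\nu(g)\ge t/2$, so $d\ge0$. From $\rho^{h_g}(\nu(g))<\rho^{h_{g_1}}(t)$ we get $\nu(g)<\rho^d(y_1)$, and so $J_g\le1+d$. Thus $m_g\le m_{g_1}$, and $g$ is unmarked.
\end{proof}

\subsection{Case 2: Assume $f=1$ and $t$ odd}
Now each level has at most one generator. The only generator level of the form $\rho(y)$, with $y$ a level, is $2e$. Hence there is exactly one pair $(g_*,h_*)$, consisting of a generator and an integer $h_*\ge0$, with $\rho^{h_*}(\nu(g_*))=e$. It depends only on $t$ and $e$, as far as $\nu(g_*)$ and $h_*$ are concerned. By \eqref{delta}, $h_{g_*}=h_*$ and
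\begin{equation}\label{hstar}
\delta_h(u)=e\iff h\ge h_*.
\end{equation}

\begin{lemma}\label{blocks}
An admissible tuple occurs with $u$ for the dihedral group if and only if $u$ does not block it. If $u\ne-1$ blocks it at $m$, then $m$ is the least index with $y_m\ge e$, and $y_m\le2e$.
\end{lemma}
\begin{proof}
Fix $m<n$. By \eqref{delta} and the inequalities $y_{j+1}\ge\rho(y_j)$, condition \eqref{block} is equivalent to
\begin{equation}\label{Cm}
y_{m-h_g}\le\nu(g)\quad\text{for all $g$ with }h_g<m.
\end{equation}
Suppose that the tuple fails as in Lemma \ref{parity}, with minimum $m$. Then \eqref{Cm} holds. For $y_{m-h_g}>\nu(g)$ would give $m_g\le m$, hence $m_g=m$ and $J_g=m-h_g$, and $g$ would be unmarked.

So assume \eqref{Cm}. Then $m_g\ge m$ for all $g$, with equality exactly on the set
\[E=\{g:h_g<m,\ \nu(g)=y_{m-h_g}\}.\]
It remains to show that the elements of $E$ are marked, and that $|E|$ is the number of equalities in \eqref{block}. We use two observations, in which $i\ge0$ and $1\le j\le m$.

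(i) \emph{If $\rho^i(y_j)=e$, then $i+j\ge m$.} Lowering $j$ and raising $i$, we may assume that $j$ is free. Then $y_j$ is a generator level. So $y_j=\nu(g_*)$, $i=h_*$, and $i+j=m_{g_*}\ge m$.

(ii) \emph{If $\rho^i(y_j)$ is a generator level and $i+j\le m$, then $i=0$.} Otherwise this level is $2e$, so $\rho^{i-1}(y_j)=e$, contrary to (i).

Let $g\in E$ and $j=m-h_g$. By (ii), $j$ is free, so $g$ is marked. By \eqref{delta}, equality holds in \eqref{block} at $j$. Conversely, suppose that equality holds at $j$. By \eqref{delta}, some $g$ with $h_g\le m-j$ has $\nu(g)=\rho^{m-j-h_g}(y_j)$. By (ii), $h_g=m-j$, so $g\in E$. Since a generator is determined by its level, this correspondence is a bijection. The first claim follows.

Finally, let $u\ne-1$ block at $m$. Then $y_m\le\delta_0(u)\le2e$, and any equality in \eqref{block} gives $y_m\ge e$. If $m>1$, then $y_{m-1}\le e$, and (i) excludes $y_{m-1}=e$.
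\end{proof}

\begin{lemma}\label{two}
If both test classes block an admissible tuple, then so does every class of break $t$.
\end{lemma}
\begin{proof}
For $t=1$ there are no other classes. Let $t\ge3$ and $W=V_{<t-2}$. By (H1), the classes of break $t$ form the set $uW\cup u'W$. By Lemma \ref{blocks}, $u$ and $u'$ block at the same $m$, and $y_m\le2e$.

Fix $j\le m$, and put $h=m-j$ and $Y=\rho^h(y_j)\le2e$. It suffices to show that the conditions $\delta_h(x)\ge Y$ and $\delta_h(x)>Y$ on a class $x$ of break $t$ depend only on $xW$. For $Y\le e$ this follows from \eqref{hstar}.

Let $Y>e$ and $s=(2e-Y)/2^h$. Since $u$ and $u'$ both satisfy \eqref{block}, Proposition \ref{defects} gives $D_h\ge Y$ and $u,u'\in u_hV_{\le s}$. Hence $t-2=t(uu')\le s$, so $W\subset V_{<s}$. By the same proposition, $\delta_h(x)\ge Y$ means $x\in u_hV_{\le s}$, while $\delta_h(x)>Y$ means $D_h>Y$ and $x\in u_hV_{<s}$. Both conditions depend only on $xW$.
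\end{proof}

\section{Extensions of Degree $8$}
Let $M=K(\sqrt u,\sqrt c)$ be fully ramified and biquadratic. Take $L=K(\sqrt u)$ to be a quadratic subfield of least break, and put $\eta=\chi_c\circ\Nm$. We apply Proposition \ref{last} to characters $\theta$ with $\theta^2=\eta$ and $\theta|_{K^*}=\chi_u$. It shows that $M$ lies in a quaternion extension of degree $8$ if and only if
\begin{equation}\label{witt}
(-u,c)=(u,u)=(u,-1),
\end{equation}
which is Witt's criterion \cite{witt}. We need the least value $y_*$ of $y_2$, and the invariants of those $M$ that satisfy \eqref{witt}.

We will use that a homomorphism from $\bF_2^{\,f}$ or any of its extensions to $\{\pm1\}$ cannot equal $-1$ on all elements with nonzero image in $\bF_2^{\,f}$ when $f\ge2$. In particular, each character of $V$ is then trivial on some class of any given odd break.

\subsection{One Break Biquadratic Extensions}
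Adopt the notation of \eqref{normal} and \eqref{refined}. Let $I=\{x\in K:v(x)>b-2m_0\}$, and note that $b-2m_0=\max\{b/2,2b-2e\}$. The function $\phi(x)=\chi_u(1+x)$ is an additive character of $I$. It is trivial on $\euP_K^{b+1}$ but not on $\euP_K^b$.

\begin{lemma}\label{symbol}
For $s\in K$ with $v(s)>b-m_0$,
\[\chi_c(1+s-\alpha s^2)\,\chi_u(1+\alpha s^2)=\phi\bigl((1+A+A^2)s\bigr).\]
If \eqref{witt} holds, then $y_*=\rho\bigl(b-\min\{v(1+A+A^2),m_0\}\bigr)$.
\end{lemma}
\begin{proof}
Let $H_\alpha\subset I$ be generated by $\euP_K^{b+1}$, the squares in $I$, and the elements $s-\alpha s^2$ with $v(s)>b-m_0$. Then $\phi$ kills $H_\alpha$. Indeed, for $x^2\in I$ we have $1+x^2=(1+x)^2-2x$ with $v(2x)>b$. And $1+s-\alpha s^2=\Nm(1+s\zeta)$, where $\zeta=(1-\sqrt u)/2$.

The squares supply every leading term in $I$ of even valuation. The elements $s-\alpha s^2$ supply every leading term of odd valuation below $b$. At valuation $b$ they supply a subgroup of index $2$, as one sees by putting $s=x/\alpha$ with $x\in\euO_K$. So $\phi$ is the only nontrivial character of $I/H_\alpha$.

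Apply this with $A^2\alpha$ in place of $\alpha$. Since $A^2H_{A^2\alpha}\subset H_\alpha$ and $\chi_\Delta$ is trivial on units, we get $\chi_c(1+x)=\phi(A^2x)$ on $I$. The left side of the identity is therefore $\phi(A^2s)\,\phi(\alpha(As)^2)\,\phi(\alpha s^2)=\phi(A^2s+As+s)$.

We have $y_*\ge3b/2=\rho(b-m_0)$, because $\chi_u$ is nontrivial on $1+\euP_K^b\subset U(3b/2)$. For $y>3b/2$, use Proposition \ref{last}(b) with the representatives $1+s\zeta$, which have level $v(s)$. The product appearing there is the one just computed. So $y_*<y$ if and only if $\phi((1+A+A^2)s)=1$ whenever $\rho(v(s))\ge y$. This gives the formula.
\end{proof}

\begin{lemma}\label{one}
Fix an odd $b\in B$ and a root of unity $\omega\ne1$ of odd order in $K$. Every value of $r$ allowed by \eqref{refined} is attained by a field \eqref{normal} that satisfies \eqref{witt}.
\end{lemma}
\begin{proof}
Note that $f\ge2$. Suppose that $3b<4e$. Then we may take $s=-2$ in Lemma \ref{symbol}, and \eqref{witt} becomes $\phi(2(1+A+A^2))=1$. Choose $u$ of break $b$ with $(u,1+2(1+\omega+\omega^2))=1$. The condition is now $\phi(2\mu(1+2\omega+\mu))=1$, which holds for $\mu=0$. The map $\mu\mapsto\mu(1+2\omega+\mu)$ is a valuation-preserving bijection of $\euP_K$. As $f\ge2$, the condition also holds for some $\mu$ of any given positive valuation.

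Suppose that $3b>4e$. Then $t(-u)=b$ and $m_0<b-e<b/2$. Start with any $\alpha$, and with a $\mu$ giving the desired $r$; take $\mu=0$ if $r$ is maximal. Adding to $\mu$ an element $\mu'$ of valuation $b-e$ preserves $r$, and multiplies $c$ by $1+4\mu'^2\alpha$ modulo $\euP_K^{b+1}$. These factors cover the nontrivial classes of $(1+\euP_K^b)/(1+\euP_K^{b+1})$. So the sign of $(-u,c)$ can be changed if necessary.
\end{proof}

\subsection{Two Break Biquadratic Extensions}
Here $t=t(u)<y_1=t(c)$, so $y_*=\rho(y_1)$ by Proposition \ref{last}(c).

\begin{lemma}\label{twobreak}
Let $t<y_1$ lie in $B$. Equation \eqref{witt} has no solution with $t(u)=t$ and $t(c)=y_1$ if and only if $f=1$, $t\ne\tau$ and $\max\{t,\tau\}+y_1=2e$.
\end{lemma}
\begin{proof}
Fix $u$ and let $c$ run over the classes of break $y_1$. By (H1) and (H2), the symbol $(-u,c)$ takes both signs if $t(-u)+y_1>2e$. It equals $1$ if $t(-u)+y_1<2e$. It equals $-1$ if $t(-u)+y_1=2e$ and $f=1$.

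Let $f\ge2$. If $y_1=2e$, choose $u\ne-1,-\Delta$, so that both signs occur. Otherwise choose $u$ with $(u,-1)=1$, and then $c$ with $(-u,c)=1$.

Let $f=1$ and $t\ne\tau$, so that $t(-u)=\max\{t,\tau\}$. If $t(-u)+y_1\le2e$, then $t+\tau<2e$ and $(u,-1)=1$. The claim now follows from the first paragraph.

Let $f=1$ and $t=\tau$. If $\tau<e$, take $u=-1$; both sides of \eqref{witt} are $1$. If $\tau=e$, take $u$ with $t(-u)=2e-y_1<e$; both sides are $-1$.
\end{proof}

\section{Proof of Main Results}
\begin{proof}[Proof of Theorem \ref{main}]
Admissibility is part of Lemma \ref{adm}. By Lemma \ref{three}, existence may be decided for the dihedral group. Then (1) is Proposition \ref{big}, and (2) follows from Lemmas \ref{blocks} and \ref{two}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{odd}]
If $t=2e$, every admissible tuple occurs and no $y_j$ equals $e$. Let $t$ be odd. The $y_j$ are then integers, so $\rho^i(y_j)\ne e$ for $i\ge1$. Recall that $\tau=e$.

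If $t\ne e$, then $t(-u)\ge e$, so every $\delta_h(u)$ equals $e$. Thus $u$ blocks at $m$ exactly when $y_m=e$. If $t=e$, take $u=-1$. Then $\delta_0(u)=\infty$, and $\delta_h(u)=e$ for $h\ge1$ by \eqref{hstar}. Equality in \eqref{block} is impossible, so the tuple occurs by Lemmas \ref{blocks} and \ref{three}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{others}]
By Lemma \ref{three}, we need only compare the semidihedral and dihedral groups when $t=\tau<e<y_1$. Then $y_2>2e$, and $1$ is the only free index.

Suppose that some $u\ne-1$ of break $t$ has $\delta_0(u)\ne y_1$. Let $g$ be a generator of level $\delta_0(u)$ with $h_g=0$. It is unmarked. If $\delta_0(u)<y_1$, then $m_g=1$. If $\delta_0(u)>y_1$, then $m_g=2$, while a marked generator $g'$ has $h_{g'}\ge1$ and so $m_{g'}\ge2$. By Lemmas \ref{parity} and \ref{three}, the tuple occurs for all three groups. Since $\delta_0(u)=2e-t(-u)$, we can take $u=-\Delta$ if $y_1<2e$. If $y_1=2e$, we can take any $u\ne-1,-\Delta$ of break $t$, and there is one unless $f=t=1$.

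There remains the case $f=t=\tau=1$, $y_1=2e$, which is the tuple in the statement. The class $-\Delta$ blocks it at $m=1$, so only $L=K(\sqrt{-1})$ can contribute. A character $\eta$ of order $2^{n-1}$ has the required sequence exactly when $\eta_1=\chi_c\circ\Nm$ with $t(c)=2e$. The dihedral condition is $\eta(\iota)=1$, and the semidihedral condition is $\eta(\iota)=(-1,c)$. The torsion subgroup of $T$ is a cyclic direct factor. Its order is at least $2^{n-1}$ exactly when $\xi$ is an element of $L$ of norm $1$, that is, when $a\in K$.

If $a\notin K$, there is thus a character $\kappa$ of $T$ with $\kappa(\iota)=-1$ and $\kappa^{2^{n-2}}=1$. Multiplying $\eta$ by $\kappa$ changes $\eta(\iota)$ but not $\eta_1$. So the tuple occurs for both groups or for neither.

If $a\in K$, every quadratic character of $T$ is of the form $\eta_1$. Also $\iota$ is the class of $(1+\xi)^{2^{n-2}}$ and $\Nm(1+\xi)=a$, so $\eta(\iota)=(a,c)$. The two conditions become $(a,c)=1$ and $(-a,c)=1$. By (H2), the equation $(x,c)=1$ has a solution with $t(c)=2e$ if and only if $x\ne\Delta$. This gives the stated exceptions and no others.
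\end{proof}

\begin{proof}[Proof of Theorem \ref{eight}]
The conditions on $(s_1,s_2)$ in \S\ref{ss:triples} restate \eqref{refined} for types $1$ and $1^*$. For type $2$ they say that $t=b_1$ and $y_1=(b_1+b_2)/2$ are elements of $B$ with $t<y_1$.

We have $v(1+A+A^2)=0$ in type $1$ and $v(1+A+A^2)=v(\mu)$ in type $1^*$. So by \S4, $y_*=\rho(y)$, where $y$ is $b$, $b-(r-b)/4$ or $y_1$ for types $1$, $1^*$ or $2$ respectively. By Proposition \ref{last}(a), for each $M$ satisfying \eqref{witt}, the values of $y_2$ are exactly $\rho(y)$ and the larger elements of $B$.

Now $b_3=w_1+4(y_2-y_1)$, where $w_1=s'$. The values $y_2=2y$, $2e$ and $y+e$ give $b_3=s^-$, $s^+$ and $(s^-+s^+)/2$. If $y<e$, then $y_1$ is odd, and odd values of $y_2$ correspond to $b_3\equiv s'\bmod8$. So the values of $b_3$ are exactly those listed in $\mathcal R_i^e$.

Finally, a root of unity $\omega$ of type $1$ exists if and only if $f\ge3$, and one of type $1^*$ exists if and only if $f$ is even. The existence statement now follows from Lemmas \ref{one} and \ref{twobreak}.
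\end{proof}

\end{document}
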